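\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Capacity of Compound MIMO Gaussian Channels via Gram--Schmidt Orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the multiple-input multiple-output (MIMO) Gaussian channel whose matrix is known only to lie in a spectral-norm ball. Sun, Koksal, and Shroff proved that signaling on the eigenmodes of the center of the ball achieves the compound capacity, and that this capacity equals the capacity of the worst channel in the ball. We give a short proof of both results for all dimensions, all signal-to-noise ratios, and all unitarily invariant power constraints. Earlier proofs bound the mutual information through principal minors or singular values. We instead factor the determinant by Gram--Schmidt orthogonalization, starting from the strongest nominal mode, and bound each factor by the triangle inequality. No singular value inequality, sorting of the transmit powers, or minimax theorem is needed.
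\end{abstract}

\section{Introduction}
A multiple-input multiple-output (MIMO) transmitter that knows its channel achieves capacity by sending independent streams along the right singular vectors of the channel matrix \cite{Telatar}. If it has only an estimate of this matrix, the streams interfere with each other, and it is no longer clear that the estimated directions are the best ones.

The estimation error can be modeled as random or as deterministic. Random models lead to the ergodic and outage capacities \cite{Telatar,TV}. Deterministic models lead to the \emph{compound channel} \cite{BBT}, in which one code must work for every matrix in a given set. Our subject is the compound channel defined by a spectral-norm ball around a nominal matrix.

In \cite{WES}, beamforming was shown to be optimal for a rank-one Rician model with ellipsoidal uncertainty. For the spectral-norm ball, Loyka and Charalambous \cite{LC12} settled several cases, including nominal channels of rank two and the limits of high and low signal-to-noise ratio (SNR). They conjectured that the max-min and min-max capacities always agree. Sun, Koksal, and Shroff \cite{SKS} found the optimal covariance in general and proved the conjecture. Their proof rests on a determinant inequality, which they obtained by bounding every principal minor of a Gram matrix. Loyka and Charalambous \cite{LC15} later established the saddle point through singular value inequalities for a sum and product of three matrices, which also cover criteria other than mutual information. Related diagonalization results for the worst-case received SNR appear in \cite{WBOP}.

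In this paper, we give a simpler proof of the capacity theorem \cite[Theorem~1]{SKS}, and obtain the zero duality gap \cite[Theorem~3]{SKS} with it. The observation behind the proof is that the $k$th Gram--Schmidt vector involves only the $k$ strongest nominal modes and has $k$th entry equal to one. These two facts already give the sharp bound on the $k$th factor of the determinant, so the vectors never have to be computed.

The theorems are those of \cite{SKS}, and the saddle-point viewpoint is that of \cite{LC12,LC15}. The Gram--Schmidt factorization is classical: it underlies both Hadamard's inequality and successive decoding \cite{VG}. Our contribution is its use for the minimization over the uncertainty ball.

\section{System Model}
\subsection{Notation}
Matrices and vectors are set in boldface, and $(\cdot)^H$ is the conjugate transpose. For a vector, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the largest modulus of an entry. For a matrix, $\|\mathbf A\|_2=\max_{\|\bm z\|=1}\|\mathbf A\bm z\|$ is the spectral norm. Inequalities between vectors are entrywise. The span of the first $k$ standard basis vectors $\bm e_1,\dots,\bm e_k$ is $E_k$, with $E_0=\{\bm 0\}$.

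There are $t$ transmit and $r$ receive antennas, and $m=\min\{r,t\}$. For $\bm\sigma\in\mathbb R^m$, we write $\bm\Sigma_{\bm\sigma}$ for the $r\times t$ diagonal matrix with diagonal $\bm\sigma$.

\subsection{Channel Model}
A Gaussian input with covariance $\Qb$, sent through $\Hb\in\mathbb C^{r\times t}$ and received in white Gaussian noise at SNR $\gamma\ge0$, has mutual information
\[
I(\Qb,\Hb)=\log\det(\Ib_r+\gamma\Hb\Qb\Hb^H).
\]
The transmitter knows only that $\Hb$ belongs to
\[
\cH=\{\Hb:\|\Hb-\Hb_0\|_2\le\varepsilon\},
\]
where $\varepsilon\ge0$. We fix a singular value decomposition
\[
\Hb_0=\Ub_0\bm\Sigma_{\bm\sigma_0}\Vb_0^H,\qquad
\sigma_{0,1}\ge\dots\ge\sigma_{0,m}\ge0.
\]
The vector counterpart of $\cH$ is the box
\[
S=\{\bm\sigma\ge\bm0:\|\bm\sigma-\bm\sigma_0\|_\infty\le\varepsilon\}.
\]
Its entrywise smallest point $\bm s$ is given by
\begin{equation}\label{eq:s}
s_k=\max\{\sigma_{0,k}-\varepsilon,0\}.
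\end{equation}

\subsection{Power Constraint}
As in \cite{SKS}, the admissible covariances form a nonempty compact convex set $\cQ$ of $t\times t$ positive semidefinite matrices that is \emph{unitarily invariant}. This means that $\cQ$ is closed under unitary conjugation and under setting all off-diagonal entries to zero. A bound on the trace or on the largest eigenvalue defines such a set. The admissible power allocations form the nonempty compact convex set
\[
B_{\cQ}=\{\bm\lambda\in\mathbb R^t:\diag(\bm\lambda)\in\cQ\}.
\]
It consists of the eigenvalue lists of the members of $\cQ$, in every order.

\section{Optimal Transmit Covariance Design}
\subsection{Main Result}
Our starting point, as in \cite{SKS}, is the max-min expression for the compound capacity,
\begin{equation}\label{eq:maxmin}
C_{\max\min}=\max_{\Qb\in\cQ}\min_{\Hb\in\cH}I(\Qb,\Hb).
\end{equation}
For $\bm\lambda\in B_{\cQ}$ and $\bm\sigma\in S$, put
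\[
\Qb_{\bm\lambda}=\Vb_0\diag(\bm\lambda)\Vb_0^H,\qquad
\Hb_{\bm\sigma}=\Ub_0\bm\Sigma_{\bm\sigma}\Vb_0^H.
\]
Then $\Qb_{\bm\lambda}\in\cQ$, $\Hb_{\bm\sigma}\in\cH$, and
\begin{equation}\label{eq:f}
I(\Qb_{\bm\lambda},\Hb_{\bm\sigma})=f(\bm\lambda,\bm\sigma)
\triangleq\sum_{k=1}^m\log(1+\gamma\sigma_k^2\lambda_k).
\end{equation}

\begin{theorem}[Sun, Koksal, and Shroff]\label{thm:main}
The compound capacity is
\begin{equation}\label{eq:vec}
C_{\max\min}=\max_{\bm\lambda\in B_{\cQ}}\min_{\bm\sigma\in S}f(\bm\lambda,\bm\sigma)
=\max_{\bm\lambda\in B_{\cQ}}f(\bm\lambda,\bm s).
\end{equation}
If $(\bm\lambda^\star,\bm\sigma^\star)$ is any solution of the max-min problem in \eqref{eq:vec}, then $(\Qb_{\bm\lambda^\star},\Hb_{\bm\sigma^\star})$ solves \eqref{eq:maxmin}. Moreover, for all $\Qb\in\cQ$ and $\Hb\in\cH$,
\begin{equation}\label{eq:saddle}
I(\Qb,\Hb_{\bm s})\le f(\bm\lambda^\star,\bm s)\le I(\Qb_{\bm\lambda^\star},\Hb).
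\end{equation}
\end{theorem}
\begin{proof}
The left half of \eqref{eq:saddle} comes from Hadamard's inequality and the right half from Lemma~\ref{lem:det} below. The other claims follow from \eqref{eq:saddle}. See Appendix~\ref{app:main}.
\end{proof}

The last problem in \eqref{eq:vec} maximizes a concave function over a convex set. This is the hidden convexity found in \cite{SKS}. The difficulty of the theorem lies in the following inequality, which is also due to \cite{SKS} and which we prove from scratch.

\begin{lemma}[Determinant Inequality]\label{lem:det}
Let $\bm\Lambda=\diag(\lambda_1,\dots,\lambda_t)$ have nonnegative entries, in any order. If $\|\Hb-\bm\Sigma_{\bm\sigma_0}\|_2\le\varepsilon$, then
\[
\det(\Ib_r+\gamma\Hb\bm\Lambda\Hb^H)\ge\prod_{k=1}^m(1+\gamma s_k^2\lambda_k).
\]
\end{lemma}
\begin{proof}
The Gram--Schmidt argument is given in Appendix~\ref{app:det}.
\end{proof}

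\subsection{The Dual Problem and the Duality Gap}
The smallest capacity of an individual channel in $\cH$ is
\begin{equation}\label{eq:minmax}
C_{\min\max}=\min_{\Hb\in\cH}\max_{\Qb\in\cQ}I(\Qb,\Hb).
\end{equation}
In \cite[Theorem~2]{SKS}, this problem is treated separately, for every unitarily invariant norm, before the minimax theorem is applied. For the spectral norm, \eqref{eq:saddle} makes both steps unnecessary.

\begin{theorem}[Sun, Koksal, and Shroff]\label{thm:gap}
We have $C_{\max\min}=C_{\min\max}$. If $\bm\lambda^\star$ maximizes $f(\cdot,\bm s)$ on $B_{\cQ}$, then $(\Qb_{\bm\lambda^\star},\Hb_{\bm s})$ solves both \eqref{eq:maxmin} and \eqref{eq:minmax}, and $(\bm\lambda^\star,\bm s)$ solves both the max-min and the min-max problem for $f$ on $B_{\cQ}\times S$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} applies with $\bm\sigma^\star=\bm s$. By \eqref{eq:saddle}, every channel in $\cH$ has capacity at least $f(\bm\lambda^\star,\bm s)=C_{\max\min}$, and $\Hb_{\bm s}$ has exactly this capacity, attained at $\Qb_{\bm\lambda^\star}$. This proves the claims for $I$. Restricting \eqref{eq:saddle} to $\Qb=\Qb_{\bm\lambda}$ and $\Hb=\Hb_{\bm\sigma}$ proves them for $f$.
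\end{proof}

\section{Discussion}
Nothing in this section is used in the proofs.

\emph{Comparison with principal minors.} The proof of Lemma~\ref{lem:det} in \cite{SKS} bounds all the principal minors of $\Hb^H\Hb$. It uses Weyl's perturbation inequality, a norm bound for submatrices, and monotonicity of the determinant in the semidefinite order. The bounds are then recombined by an induction on cofactor expansions. Appendix~\ref{app:det} replaces these steps by a single product of $t$ factors.

\emph{Comparison with singular values.} In the setting of Lemma~\ref{lem:det}, the approach of \cite{LC15} rests on a bound for the $k$th largest singular value,\footnote{The form of \eqref{eq:sv} is recalled from \cite{LC15} and was not checked against its full text. We therefore compare with the shortest derivation along these lines that we know.}
\begin{equation}\label{eq:sv}
\sigma_k(\Hb\bm\Lambda^{1/2})\ge s_k\sqrt{\lambda_k}
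\quad\text{if }\lambda_1\ge\dots\ge\lambda_t.
\end{equation}
This bound follows from the Courant--Fischer theorem \cite{HJ} and the subspace estimate \eqref{eq:triangle}, which is familiar from the variational proof of Weyl's inequality. To apply it, one must also show by a rearrangement argument that the optimal powers can be sorted like the gains. Our proof keeps the subspace estimate and needs neither Courant--Fischer nor the rearrangement. What it uses instead is already present in the converse, since the same Gram--Schmidt identity proves Hadamard's inequality. On the other hand, \eqref{eq:sv} applies to performance criteria that are not determinants.

The two arguments are different in substance: for unsorted powers, a termwise comparison of singular values is false. Take $\bm\Sigma=\bm\Sigma_{\bm\sigma_0}=\diag(3,2)$, $\varepsilon=1$, and $\bm\Lambda=\diag(1,4)$. Both singular values of $\bm\Sigma_{\bm s}\bm\Lambda^{1/2}$ equal $2$. With $\bm z=(1,1)^T$, the channel
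\[
\Hb=\bm\Sigma-\frac{\bm\Sigma\bm z\bm z^H}{\|\bm\Sigma\bm z\|\,\|\bm z\|}
\]
lies in the ball, and
\[
\|\Hb\bm z\|=\sqrt{13}-\sqrt2<\sqrt5=2\|\bm\Lambda^{-1/2}\bm z\|.
\]
Hence $\sigma_2(\Hb\bm\Lambda^{1/2})<2$. In contrast, the one channel $\bm\Sigma_{\bm s}$ minimizes every Gram--Schmidt factor, for every diagonal $\bm\Lambda$ with nonnegative entries.

\emph{Meaning of the factors.} Suppose that the receiver knows $\Hb$, has canceled streams $k+1,\dots,t$, and estimates stream $k$ with a minimum mean square error filter. The rate of this stream is the logarithm of the $k$th factor in \eqref{eq:gs}; see \cite{VG} and \cite[Chapter~8]{TV}. Thus, when the weakest nominal mode is decoded first, stream $k$ supports the rate $\log(1+\gamma s_k^2\lambda_k)$ on every channel in the ball.

\section{Conclusion}
We have derived the compound capacity, the optimal covariance, and the zero duality gap of \cite{SKS} from one Gram--Schmidt factorization. Bounding its factors from below by the triangle inequality gives the worst-case rate of eigenmode signaling. Bounding them from above by diagonal entries shows that no other covariance does better.

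\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
The substitutions $\Hb\mapsto\Ub_0^H\Hb\Vb_0$ and $\Qb\mapsto\Vb_0^H\Qb\Vb_0$ preserve $I$, the spectral norm, and $\cQ$. We may therefore take $\Ub_0$ and $\Vb_0$ to be identity matrices.

Since $f$ is nondecreasing in each $\sigma_k\ge0$, its minimum over $S$ is attained at $\bm s$. This gives the second equality in \eqref{eq:vec}. The vector problem thus has a solution by compactness, and every solution satisfies
\[
f(\bm\lambda^\star,\bm\sigma^\star)=f(\bm\lambda^\star,\bm s)
=\max_{\bm\lambda\in B_{\cQ}}f(\bm\lambda,\bm s)\triangleq C.
\]
Let $\Hb\in\cH$, and let $\Qb\in\cQ$ have diagonal $\bm q$. Then
\[
I(\Qb,\Hb_{\bm s})\overset{(a)}{\le}f(\bm q,\bm s)
\overset{(b)}{\le}f(\bm\lambda^\star,\bm s)
\overset{(c)}{\le}I(\Qb_{\bm\lambda^\star},\Hb).
\]
Step $(a)$ is Hadamard's inequality $\det\Mb\le\prod_kM_{kk}$ for the positive definite matrix $\Mb=\Ib_r+\gamma\bm\Sigma_{\bm s}\Qb\bm\Sigma_{\bm s}^H$, as in \cite{Telatar}. Step $(b)$ holds because $\bm q\in B_{\cQ}$, and step $(c)$ is Lemma~\ref{lem:det}. This proves \eqref{eq:saddle}.

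As $\Hb_{\bm s}\in\cH$, no covariance guarantees a rate above $C$, while $\Qb_{\bm\lambda^\star}$ guarantees $C$. So $C_{\max\min}=C$ and $\Qb_{\bm\lambda^\star}$ is optimal. By \eqref{eq:f}, $I(\Qb_{\bm\lambda^\star},\Hb_{\bm\sigma^\star})=C$, so $\Hb_{\bm\sigma^\star}$ attains the inner minimum in \eqref{eq:maxmin}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}
Put $\sigma_{0,k}=s_k=0$ for $m<k\le t$. For $\bm z\in E_k$, the triangle inequality and the ordering of $\bm\sigma_0$ give
\begin{equation}\label{eq:triangle}
\|\Hb\bm z\|\ge\|\bm\Sigma_{\bm\sigma_0}\bm z\|-\varepsilon\|\bm z\|
\ge(\sigma_{0,k}-\varepsilon)\|\bm z\|.
\end{equation}
Since also $\|\Hb\bm z\|\ge0$, it follows from \eqref{eq:s} that
\begin{equation}\label{eq:key}
\|\Hb\bm z\|\ge s_k|z_k|\qquad\text{for all }\bm z\in E_k.
\end{equation}

Let $\Mb=\Ib_t+\gamma\bm\Lambda^{1/2}\Hb^H\Hb\bm\Lambda^{1/2}$, which is positive definite. Apply the Gram--Schmidt process, without normalization, to $\bm e_1,\dots,\bm e_t$ in the inner product $\bm u^H\Mb\bm v$. This yields $\Mb$-orthogonal vectors $\bm u_k\in\bm e_k+E_{k-1}$. The matrix $\Tb=[\bm u_1\cdots\bm u_t]$ is triangular with unit diagonal, and $\Tb^H\Mb\Tb$ is diagonal. Therefore
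\begin{equation}\label{eq:gs}
\det\Mb=\prod_{k=1}^t\bm u_k^H\Mb\bm u_k.
\end{equation}
Consequently,
\begin{align*}
\det(\Ib_r+\gamma\Hb\bm\Lambda\Hb^H)
&\overset{(a)}{=}\prod_{k=1}^t\bigl(\|\bm u_k\|^2+\gamma\|\Hb\bm\Lambda^{1/2}\bm u_k\|^2\bigr)\\
&\overset{(b)}{\ge}\prod_{k=1}^t(1+\gamma s_k^2\lambda_k).
\end{align*}
Step $(a)$ combines $\det(\Ib+\mathbf A\mathbf B)=\det(\Ib+\mathbf B\mathbf A)$ with \eqref{eq:gs}. For step $(b)$, the $k$th entry of $\bm u_k$ is $1$, so $\|\bm u_k\|\ge1$; and $\bm z=\bm\Lambda^{1/2}\bm u_k$ lies in $E_k$ with $z_k=\sqrt{\lambda_k}$, so \eqref{eq:key} applies. In the last product, the factors with $k>m$ equal $1$.\hfill$\blacksquare$

\emph{Remark.} Identity \eqref{eq:gs} holds for every positive definite matrix $\Mb$, of any size. Since $\bm u_k$ is $\bm e_k$ minus its $\Mb$-orthogonal projection onto $E_{k-1}$, we have $\bm u_k^H\Mb\bm u_k\le\bm e_k^H\Mb\bm e_k=M_{kk}$. This is the classical proof of Hadamard's inequality, which was used in Appendix~\ref{app:main}.

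\end{document}
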